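\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\eps{\varepsilon}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Commuting probabilities of fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
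The commuting probability of a finite group is the number of its irreducible representations divided by the sum of the squares of their dimensions. This ratio makes sense for any fusion category. We show that it is bounded away from zero exactly when the category is Morita equivalent, through an algebra of bounded dimension, to one with a pointed subcategory of bounded index. We deduce that the set of all these ratios is well ordered by $>$, with order type $\omega^\omega$, and that Joseph's three conjectures hold for fusion categories of integer dimension. We also show that a fusion category whose simple objects have dimension at most $D$ is Morita equivalent to a group extension of a member of a finite list depending only on $D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The probability $\Pr(G)$ that two random elements of a finite group commute can be computed without looking at any elements, since it is the number of irreducible representations divided by $|G|$. So let $\cC$ be any fusion category over $\C$. Write $\Irr\cC$ for its set of simple objects up to isomorphism, $\rk\cC$ for their number, and $d(X)$ for the Frobenius--Perron dimension of $X$. Call
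\[
	\Pr(\cC)=\frac{\rk\cC}{|\cC|},\qquad\text{where}\quad |\cC|=\sum_{X\in\Irr\cC}d(X)^2,
\]
the \emph{commuting probability} of $\cC$. We have $\Pr(\Rep G)=\Pr(G)$, and $\Pr(\Rep H)$ is the number of irreducible representations per unit dimension of a semisimple Hopf algebra $H$. New values appear at once. The Ising category gives $3/4$, which is above the bound $5/8$ for nonabelian groups, and the Fibonacci category gives $1-1/\sqrt5$. Put
\[
	\cP=\{\Pr(G):G\text{ a finite group}\},\qquad \cF=\{\Pr(\cC):\cC\text{ a fusion category}\}.
\]
As $|\cC|$ is an algebraic integer, $\cF\cap\Q$ is the set of values taken on categories of integer dimension.

Joseph~\cite{joseph} conjectured in 1977 that the set $\mathcal X=\cP$ has three properties.
\begin{enumerate}
	\item[J1.] Every limit point of $\mathcal X$ is rational.
	\item[J2.] $\mathcal X$ contains no infinite increasing sequence.
	\item[J3.] Every nonzero limit point of $\mathcal X$ belongs to $\mathcal X$.
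\end{enumerate}
After partial results of Hegarty~\cite{hegarty}, J1 and J2 were proved by Eberhard~\cite{eberhard}. Browning~\cite{browning} then proved J3 and showed that $(\cP,>)$ has order type $\omega^\omega$. Both proofs start from Neumann's theorem~\cite{neumann}: if $\Pr(G)\geq\eps$ then $G$ has a subgroup $H$ with $|G:H|$ and $|[H,H]|$ both $\eps$-bounded. The theory has since been carried to longer commutators~\cite{shumyatsky}, to multilinear maps~\cite{bias} and to infinite groups~\cite{amv,tointon}. In all these settings one argues with elements and their centralisers or kernels, and a fusion category has no such things. Cohen and Westreich~\cite{cw} have studied a commuting probability for Hopf algebras, but we know of no version of Neumann's theorem or of Joseph's conjectures even in that case.

We show here that both belong to the theory of fusion categories in general. Our main theorem takes the form that Browning found for groups.

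\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a finite set $\cK_\eps\subset[2,\infty)$ of cyclotomic integers with the following property. Let $\cC_n$ be fusion categories with $\Pr(\cC_n)\to x>\eps$ and $\Pr(\cC_n)\neq x$ for all $n$. Then $\Pr(\cC_n)>x$ for all large $n$, and
\[
	x=\Pr(\cD)/k
\]
for some fusion category $\cD$ and some $k\in\cK_\eps$. If every $|\cC_n|$ is an integer then $|\cD|$ and $k$ can be taken to be integers.
\end{theorem}

\begin{corollary}\label{cor:joseph}
The set $\cF\cap\Q$ satisfies J1, J2 and J3. The whole set $\cF$ satisfies J2, its limit points are cyclotomic numbers, and $(\cF,>)$ has order type $\omega^\omega$.
\end{corollary}

In particular J1 and J2 hold for semisimple Hopf algebras. The restriction to $\cF\cap\Q$ is needed for J1, because the Deligne products of the Fibonacci category with the representation categories of extraspecial $2$-groups give the limit point $(1-1/\sqrt5)/2$. We have not been able to decide J3 for the whole of $\cF$. Note also that $\cD$ need not come from a group when the $\cC_n$ do, so for $\cP$ itself the theorem recovers J1 and J2 but not J3.

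Theorem~\ref{thm:main} rests on a structure theorem. For an indecomposable separable algebra $A$ in $\cC$, let $\cC(A,A)$ be the category of $A$-bimodules in $\cC$, and let $\Gamma_A$ be its group of invertible objects. The categories $\cC(A,A)$ are the fusion categories Morita equivalent to $\cC$.

\begin{theorem}[Neumann's theorem for fusion categories]\label{thm:neumann}
For every $\eps>0$ there is some $K$ such that every fusion category $\cC$ with $\Pr(\cC)\geq\eps$ contains an indecomposable separable algebra $A$ with
\[
	\FPdim A\leq K\qquad\text{and}\qquad|\Gamma_A|\geq|\cC|/K.
\]
Conversely, if such an algebra exists then $\Pr(\cC)\geq K^{-3}$.
\end{theorem}

Our last theorem concerns categories in which all the simple objects are small. For groups the answer is the theorem of Isaacs and Passman~\cite{ip} that bounded character degrees force an abelian subgroup of bounded index. For Hopf algebras and fusion categories there are results when the degrees are at most $2$, or are few in number~\cite{bn,np}. The following holds for every bound.

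\begin{theorem}[The Isaacs--Passman theorem for fusion categories]\label{thm:bounded}
For every $D$ there is some $M$ such that the following holds. If every simple object of $\cC$ has dimension at most $D$, then $\cC$ contains an indecomposable separable algebra $A$ with $\FPdim A\leq M$ such that $\cC(A,A)$ is graded by a finite group, with trivial component of dimension at most $M$. Conversely, if such an algebra exists then every simple object of $\cC$ has dimension at most $M^{3/2}$.
\end{theorem}

By Ocneanu rigidity~\cite[Section~2]{eno} only finitely many fusion categories have dimension at most $M$. So, up to Morita equivalence, an infinite family of fusion categories with simple objects of bounded dimension consists of group extensions of finitely many fixed categories.

The two classical theorems are special cases. By~\cite{ostrik1,ostrik2}, an indecomposable separable algebra $A$ in $\Rep G$ determines a subgroup $H$ such that $|G:H|\leq\FPdim A$, $|\Gamma_A|\leq|G:H|\,|H/[H,H]|$ and $\Rep H\subset\cC(A,A)$. Theorem~\ref{thm:neumann} then gives $|[H,H]|\leq K$, and Theorem~\ref{thm:bounded} gives $|H/Z(H)|\leq M$.

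In place of centralisers we use the algebras $X\otimes X^*$. If many simple objects $X$ are small, then many of these algebras share a nontrivial constituent, and hence share a subalgebra. Passing to modules over that subalgebra makes all those $X$ smaller at once. We develop this step in Section~\ref{sec:algebras} and iterate it in Section~\ref{sec:neumann} to prove Theorem~\ref{thm:neumann}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Corollary~\ref{cor:joseph} in Section~\ref{sec:joseph}, and Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded}.

\section{Algebras of bounded dimension}\label{sec:algebras}

We first collect the standard facts that we need; see~\cite{egno,eno,ostrik1}. An algebra $A$ in a fusion category is \emph{separable} if its multiplication splits as a map of bimodules. Over $\C$ this is equivalent to semisimplicity of the category of right $A$-modules~\cite[Proposition~2.7]{dmno}. It is \emph{indecomposable} if it is simple as a bimodule over itself, and \emph{connected} if $\Hom(\one,A)=\C$. The letters $A$ and $B$ always denote indecomposable separable algebras in $\cC$. We write $\cC(A,B)$ for the category of $(A,B)$-bimodules and $\Irr(A,B)$ for its set of simple objects, so that $\cC(\one,\one)=\cC$.

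\begin{enumerate}
\item[(A)] The categories $\cC(A,B)$ are semisimple. We write the tensor product over the middle algebra by juxtaposition. Each $X\in\cC(A,B)$ has a dual $X^*\in\cC(B,A)$, with $X^{**}\cong X$, and the numbers $\langle X,Y\rangle=\dim\Hom(X,Y)$ satisfy Frobenius reciprocity:
\[
	\langle XY,Z\rangle=\langle X,ZY^*\rangle=\langle Y,X^*Z\rangle.
\]
We write $Y\subset X$ if $Y$ is a summand of $X$.

\item[(B)] For $X\in\cC(A,B)$ put $d(X)=\FPdim X/\sqrt{\FPdim A\,\FPdim B}$, where $\FPdim$ is computed in $\cC$. Then $d$ is additive, $d(XY)=d(X)d(Y)$ and $d(X^*)=d(X)$. On $\cC(A,A)$ it is the Frobenius--Perron dimension of that category. A nonzero $X$ has $d(X)\geq1$, with equality exactly when $X$ is invertible, so $X$ has at most $d(X)$ simple constituents. For all $A$ and $B$,
\[
	\sum_{X\in\Irr(A,B)}d(X)^2=|\cC|.
\]

\item[(C)] If $X\in\Irr(A,B)$ then $XX^*$ is a connected separable algebra in $\cC(A,A)$, and $X$ is a left module over it.

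\item[(D)] A connected separable algebra $E$ in $\cC(A,A)$ is also an indecomposable separable algebra in $\cC$, with $\FPdim E=d(E)\FPdim A$. The left $E$-modules in $\cC(A,B)$ are the objects of $\cC(E,B)$.

\item[(E)] The dimensions $d(X)$ in a fusion category are cyclotomic integers, and no Galois conjugate of $d(X)$ exceeds $d(X)$ in absolute value. If $\cL$ is a fusion subcategory of $\cC$ then $|\cC|/|\cL|$ is an algebraic integer, and if $|\cC|$ is an integer then so is $|\cL|$. See~\cite[Section~8]{eno}.
\end{enumerate}

Combining (B), (C) and (D) gives the step that we shall iterate.

\begin{lemma}\label{lem:shrink}
Let $X\in\Irr(A,B)$, and let $E$ be a separable algebra in $\cC(A,A)$ isomorphic to a subalgebra of $XX^*$. Then $X$ is the restriction of some $X'\in\Irr(E,B)$, and $d(X')=d(X)/\sqrt{d(E)}$.\qed
\end{lemma}

To use it we need a supply of separable subalgebras, and a bound on their number. The next lemma can be deduced from a general theorem of Coulembier, Stroi\'nski and Tubbenhauer~\cite{cst}, but our case has a short direct proof.

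\begin{lemma}\label{lem:separable}
Let $F$ be a connected separable algebra in a fusion category $\cD$. Let $E$ be the sum of the isotypic components of $F$ belonging to a set of simple objects closed under duals. If $E$ is a subalgebra of $F$ then $E$ is separable.
\end{lemma}
\begin{proof}
Let $F^\vee$ be the dual of the left regular module. Multiplication followed by the projection $F\to\one$ defines a nonzero map of right modules $F\to F^\vee$. Since $F$ is connected and separable it is a simple right module, so this map is an isomorphism. Thus the pairing $F\otimes F\to\one$ is nondegenerate. It pairs the component of type $Z$ only with that of type $Z^*$, so it remains nondegenerate on $E$, and $E\cong E^\vee$ as right $E$-modules. For every right $E$-module $M$ we therefore have
\[
	\Hom_E(E,M)\cong\Hom(\one,M),\qquad\Hom_E(M,E)\cong\Hom(M,\one).
\]
So $E$ is projective and injective. It is also simple, because the second formula shows that a nonzero submodule contains the unit. Hence every $M$ has a direct summand consisting of $\langle\one,M\rangle$ copies of $E$.

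Write $M$ as the sum of a projective module and a module $M'$ with no nonzero projective summand, and put $\nu(M)=d(M')$. This is well defined and additive by the Krull--Schmidt theorem. Tensoring on the left with $W\in\Irr\cD$ preserves projectives, so
\[
	\nu(WM)=\nu(WM')\leq d(W)d(M')-d(E)\langle W^*,M'\rangle.
\]
Put $\tilde\nu(M)=\sum_Wd(W)\nu(WM)$. Summing the last inequality gives
\[
	\tilde\nu(M)\leq(|\cD|-d(E))\,\nu(M).
\]
Now replace $M$ by $VM$, multiply by $d(V)$ and sum over $V\in\Irr\cD$. Since $\sum_{W,V}d(W)d(V)\langle WV,U\rangle=|\cD|\,d(U)$ for simple $U$, we get
\[
	|\cD|\,\tilde\nu(M)\leq(|\cD|-d(E))\,\tilde\nu(M).
\]
So $\tilde\nu(M)=0$, and in particular $\nu(M)=0$. Thus every $E$-module is projective.
\end{proof}

The next proof is the familiar open orbit argument of Gabriel~\cite{gabriel}, combined with B\'ezout's inequality to make it uniform in the category.

\begin{lemma}\label{lem:rigid}
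An object $E$ of a fusion category carries at most $2^{d(E)^3}$ separable algebra structures up to isomorphism.
\end{lemma}
\begin{proof}
The associative multiplications on $E$ form a closed subset $V$ of $\Hom(E\otimes E,E)$, a vector space of dimension at most $d(E)^3$. It is defined by quadratic equations, so it has at most $2^{d(E)^3}$ irreducible components~\cite{heintz}. The group $\Aut(E)$ is a product of general linear groups, and its orbits on $V$ are the isomorphism classes of algebras.

Let $\mu\in V$ be a separable algebra structure. The tangent space to $V$ at $\mu$ consists of Hochschild $2$-cocycles, and the tangent space to the orbit of $\mu$ is the space of $2$-coboundaries. The Hochschild complex computes $\operatorname{Ext}(E,E)$ in the category of bimodules, where $E$ is projective, so these two spaces coincide. Hence the closure of the orbit is an irreducible component of $V$. Different orbits have different closures.
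\end{proof}

Let $Z\neq\one$ be a simple object of a fusion category $\cD$, with $d(Z)\leq D$. Let $T_j(Z)$ be the set of simple constituents of $(\one\oplus Z\oplus Z^*)^{\otimes2^j}$. Define $\cA(Z,D)$ to be the set of isomorphism classes of connected separable algebras $E$ in $\cD$ such that $2\leq d(E)\leq D$ and all constituents of $E$ lie in $T_{\lfloor D\rfloor}(Z)$.

\begin{lemma}\label{lem:list}
The size of $\cA(Z,D)$ is bounded by a function of $D$. Every connected separable algebra $F$ with $Z\subset F$ and $d(F)\leq D$ has a subalgebra belonging to $\cA(Z,D)$.
\end{lemma}
\begin{proof}
We have $|T_j(Z)|\leq(3D)^{2^j}$, so there are boundedly many possibilities for the object underlying a member of $\cA(Z,D)$. Lemma~\ref{lem:rigid} gives the first claim.

Let $F_j$ be the sum of the isotypic components of $F$ with types in $T_j(Z)$. Then $\one\oplus Z\subset F_0\subset F_1\subset\cdots$, and $F$ has at most $D$ constituents, so $F_j=F_{j+1}$ for some $j<\lfloor D\rfloor$. Multiplication maps $F_j\otimes F_j$ into $F_{j+1}$. Thus $F_j$ is a subalgebra, and it is separable by Lemma~\ref{lem:separable}.
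\end{proof}

\section{Neumann's theorem for fusion categories}\label{sec:neumann}

\begin{lemma}\label{lem:popular}
Let $S\subset\Irr(A,B)$, where $|S|\geq\eps|\cC|$ and $1<d(X)\leq D$ for all $X\in S$. Put $c=\eps^2/(2D^6)$. Then there is a nontrivial simple object $Z$ such that either $Z\subset XX^*$ for at least $c|\cC|$ of the $X\in S$, or $Z\subset X^*X$ for at least $c|\cC|$ of the $X\in S$.
\end{lemma}
\begin{proof}
Assume that the second alternative fails for every $Z$. For $X,Y\in S$ we have
\[
	\langle XY^*,XY^*\rangle=\langle X^*X,Y^*Y\rangle,
\]
so $XY^*$ is simple unless $X^*X$ and $Y^*Y$ share a nontrivial constituent. For given $X$ this excludes at most $D^2c|\cC|\leq|S|/2$ choices of $Y$. So $XY^*$ is simple for at least $|S|^2/2$ pairs. There are at most $|\cC|$ simple objects in $\cC(A,A)$, so one of them, say $U$, arises from at least $\eps^2|\cC|/2$ pairs.

Given $X$, each $Y$ with $XY^*\cong U$ has $Y^*\subset X^*U$ and $d(Y)=d(U)/d(X)$, so there are at most $d(X)^2\leq D^2$ such $Y$. Hence at least $\eps^2|\cC|/(2D^2)$ different $X$ occur in these pairs. For each of them
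\[
	XX^*\subset XY^*YX^*\cong UU^*,
\]
and $XX^*$ has a nontrivial constituent because $d(X)>1$. Since $UU^*$ has at most $D^4$ constituents, the first alternative holds.
\end{proof}

For the converse half of the theorem, and again in the next section, we need to compare the ranks of Morita equivalent categories.

\begin{lemma}\label{lem:rank}
Let $P\in\Irr(A,\one)$ and $h=d(P)^2$.
\begin{enumerate}
	\item If $X\in\Irr(A,A)$ and $U\in\Irr\cC$ satisfy $U\subset P^*XP$, then $h^{-1}\leq d(U)/d(X)\leq h$.
	\item We have $\rk\cC=\sum_{X\in\Irr(A,A)}w(X)$ for certain weights with $h^{-2}\leq w(X)\leq h^2$, and $w(X)=h^{-2}$ whenever $P^*XP$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $n_{XU}=\langle P^*XP,U\rangle=\langle X,PUP^*\rangle$. Then
\begin{equation}\label{eq:count}
	\sum_Un_{XU}\,d(U)=h\,d(X),\qquad\sum_Xn_{XU}\,d(X)=h\,d(U),
\end{equation}
which proves (1). Define
\[
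	w(X)=\sum_U\frac{n_{XU}\,d(U)}{h\,d(X)}\left(\frac{d(X)}{d(U)}\right)^2.
\]
The second equation in \eqref{eq:count} gives $\sum_Xw(X)=\rk\cC$. The first shows that $w(X)$ is a weighted average of the numbers $(d(X)/d(U))^2$ with $U\subset P^*XP$, and (2) follows.
\end{proof}

A simple summand $P$ of the $(A,\one)$-bimodule $A$ has $d(P)^2\leq\FPdim A$. So we can always apply the lemma with $h\leq\FPdim A$.

\begin{proof}[Proof of Theorem~\ref{thm:neumann}]
Call $(A,B,S)$ an \emph{$(\eta,D)$-family} if $S\subset\Irr(A,B)$, $|S|\geq\eta|\cC|$, and $d(X)\leq D$ for all $X\in S$. At most $|\cC|/D^2$ simple objects of $\cC$ have dimension greater than $D$. So if $\Pr(\cC)\geq\eps$ there is an $(\eps/2,\sqrt{2/\eps})$-family with $A=B=\one$.

Suppose we have an $(\eta,D)$-family. If at least half the members of $S$ are invertible, fix one of them, $X_0$. The objects $XX_0^*$, for invertible $X\in S$, are distinct elements of $\Gamma_A$. So $|\Gamma_A|\geq\eta|\cC|/2$, and we stop.

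Otherwise apply Lemma~\ref{lem:popular} to the noninvertible members of $S$. After replacing $(A,B,S)$ by $(B,A,S^*)$ if necessary, we find a nontrivial simple $Z$ with $Z\subset XX^*$ for at least $\eta^2|\cC|/(8D^6)$ of the $X\in S$. By Lemma~\ref{lem:list} each of these algebras $XX^*$ has a subalgebra in $\cA(Z,D^2)$. So a single $E\in\cA(Z,D^2)$ serves for at least $\eta'|\cC|$ of them, where $\eta'>0$ depends only on $\eta$ and $D$. Lemma~\ref{lem:shrink} now provides an $(\eta',D/\sqrt2)$-family $(E,B,S')$, and $\FPdim E\leq D^2\FPdim A$.

Dimensions are at least $1$, so we must stop after at most $\log_2(2/\eps)$ such steps. At that point $\FPdim A$ and $|\cC|/|\Gamma_A|$ are bounded in terms of $\eps$.

Conversely, given $A$ as in the theorem, Lemma~\ref{lem:rank} shows that $\rk\cC\geq|\Gamma_A|/K^2\geq|\cC|/K^3$.
\end{proof}

We record what a large group of invertible objects does for a category.

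\begin{lemma}\label{lem:orbits}
Let $\cD$ be a fusion category whose group $\Gamma$ of invertible objects satisfies $|\cD|\leq K|\Gamma|$.
\begin{enumerate}
	\item $\Gamma$ has at most $K$ orbits on $\Irr\cD$, acting on either side.
	\item $|\cD|/|\Gamma|$ lies in a finite set depending only on $K$.
\end{enumerate}
Suppose also that every simple object of $\cD$ has dimension at most $D$.
\begin{enumerate}
	\item[(3)] $\Pr(\cD)$ lies in a finite set depending only on $K$ and $D$.
	\item[(4)] The set $T$ of simple constituents of the objects $XX^*$, for $X\in\Irr\cD$, has at most $KD^2$ elements and is invariant under conjugation by $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each element of the left stabiliser $\Gamma_X$ of $X$ is a constituent of $XX^*$, so $|\Gamma_X|\leq d(X)^2$. Hence each orbit contributes at least $|\Gamma|$ to $|\cD|$. This proves (1), as duality exchanges the two sides.

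Let $L$ be the number field generated by the dimensions of the objects of $\cD$. Different embeddings $\tau:L\to\C$ give different characters $\tau\circ d$ of the Grothendieck ring. These are linearly independent and constant on orbits, so $[L:\Q]\leq K$. By (E), the number $|\cD|/|\Gamma|\in L$ is an algebraic integer whose conjugates all have absolute value at most $K$. This proves (2).

Next, $\rk\cD/|\Gamma|=\sum1/|\Gamma_X|$, summed over representatives of the orbits. There are at most $K$ terms and the denominators are at most $D^2$, so (3) follows from (2). Finally $XX^*$ depends only on the orbit $X\Gamma$, and $gXX^*g^{-1}\cong(gX)(gX)^*$ for $g\in\Gamma$, which gives (4).
\end{proof}

\section{The main theorem}\label{sec:main}

Fix a nonprincipal ultrafilter on the natural numbers. In this section every category, object and number depends on $n$, which we omit from the notation. Assertions are made for almost all $n$, and limits and $o(1)$ terms are taken along the ultrafilter. A positive quantity is then either bounded or tends to infinity, and a quantity with finitely many possible values is constant.

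Our first step discards the large simple objects. It corresponds to the amplified form of Neumann's theorem in~\cite{eberhard}.

\begin{lemma}\label{lem:stage1}
Suppose $\Pr(\cC)\geq\eps$. Then $\cC$ has a fusion subcategory $\cC^0$ whose simple objects have bounded dimension, such that
\[
	\rk\cC-\rk\cC^0=o(|\cC|).
\]
The index $m=|\cC|/|\cC^0|$ lies in a finite set depending only on $\eps$, and $m\geq2$ unless $\cC^0=\cC$.
\end{lemma}
\begin{proof}
Take $A$ and $K=K(\eps)$ from Theorem~\ref{thm:neumann}, and take $P\in\Irr(A,\one)$ with $h=d(P)^2\leq K$. Put $\cD=\cC(A,A)$. By Lemma~\ref{lem:orbits}(1), $d$ takes at most $K$ values on $\Irr\cD$. So there are a constant $D\geq1$ and a quantity $\Delta\to\infty$ such that each $X\in\Irr\cD$ has either $d(X)\leq D$ or $d(X)\geq\Delta$. Since $\Delta>D^2$, the objects of the first kind span a fusion subcategory $\cL$, and $\cL$ contains $\Gamma_A$.

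By Lemma~\ref{lem:rank}(1), each $U\in\Irr\cC$ has either $d(U)\leq hD$ or $d(U)\geq\Delta/h$. Again those of the first kind span a fusion subcategory $\cC^0$. There are at most $h^2|\cC|/\Delta^2=o(|\cC|)$ of the second kind. If $n_{XU}\neq0$ then $U\in\cC^0$ if and only if $X\in\cL$, so \eqref{eq:count} gives
\[
	h|\cC^0|=\sum_{X\in\Irr\cL}\ \sum_{U\in\Irr\cC^0}n_{XU}\,d(X)d(U)=h|\cL|.
\]
Thus $m$ is the ratio of $|\cD|/|\Gamma_A|$ to $|\cL|/|\Gamma_A|$, and Lemma~\ref{lem:orbits}(2) applies to both $\cD$ and $\cL$.

Finally suppose $\cC$ has a simple object $V\notin\cC^0$. For $Y\in\Irr\cC^0$, no constituent $U$ of $VY$ lies in $\cC^0$. Therefore
\[
	d(V)|\cC^0|=\sum_{Y,U}\langle Y,V^*U\rangle\,d(Y)d(U)\leq\sum_{U\notin\cC^0}d(V^*U)d(U)=d(V)\bigl(|\cC|-|\cC^0|\bigr),
\]
so $m\geq2$.
\end{proof}

\begin{lemma}\label{lem:stage2}
Suppose the simple objects of $\cC$ have bounded dimension. Then there are a category $\cD$ Morita equivalent to $\cC$ and a positive integer $h$ such that $\Pr(\cD)$ and $h$ are constant and
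\[
	0\leq\Pr(\cC)-\Pr(\cD)/h^2=o(1).
\]
If $h=1$ then $\Pr(\cC)=\Pr(\cD)$.
\end{lemma}
\begin{proof}
Call a pair $(A,P)$ with $P\in\Irr(A,\one)$ \emph{admissible} if $d(P)$ and $|\cC|/|\Gamma_A|$ are bounded. Since $\Pr(\cC)$ is bounded away from zero, Theorem~\ref{thm:neumann} provides such a pair. Choose one for which $\lim d(P)^2$ is less than twice the infimum of this limit over all admissible pairs. Put $h=d(P)^2$, $\cD=\cC(A,A)$ and $\Gamma=\Gamma_A$. By Lemma~\ref{lem:rank}(1) there are constants $K$ and $D\geq h$ such that $\cD$ satisfies all the hypotheses of Lemma~\ref{lem:orbits}. In particular $\Pr(\cD)$ is constant.

Let $\kappa$ be the least number of $\Gamma$-conjugates of a nontrivial simple constituent of $PP^*$, with $\kappa=\infty$ if there is no such constituent. We claim that $\kappa\to\infty$. Suppose instead that a nontrivial simple $Z\subset PP^*$ has boundedly many conjugates. By Lemma~\ref{lem:list}, $PP^*$ has a subalgebra $E\in\cA(Z,D)$. The stabiliser of $Z$ in $\Gamma$ permutes the bounded set $\cA(Z,D)$ by conjugation. So the subgroup
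\[
	\Gamma_0=\{g\in\Gamma:gEg^{-1}\cong E\text{ as algebras}\}
\]
has bounded index in $\Gamma$. For $g\in\Gamma_0$ the $(gEg^{-1},E)$-bimodule $gE$ becomes an object of $\cC(E,E)$. It has dimension $1$ there, so it is invertible. Its restriction to $\cC(A,A)$ has at most $D$ constituents, one of which is $g$. Hence $|\Gamma_E|\geq|\Gamma_0|/D$. By Lemma~\ref{lem:shrink}, $P$ is the restriction of some $P'\in\Irr(E,\one)$ with $d(P')^2\leq h/2$. Now $(E,P')$ is admissible, contrary to our choice. This proves the claim.

The members of the set $T$ of Lemma~\ref{lem:orbits}(4) have boundedly many conjugates. So $PP^*$ has no nontrivial constituent in $T$. If $a$ is any simple constituent of $PP^*$, it follows that
\[
	\langle aP,aP\rangle=\langle a^*a,PP^*\rangle=1,\qquad\langle aP,P\rangle=\langle a,PP^*\rangle>0.
\]
Thus $aP\cong P$, so $a$ is invertible and occurs in $PP^*$ just once. Therefore $PP^*=\bigoplus_{a\in H}a$, where $H$ is the stabiliser of $P$ in $\Gamma$. In particular $h=|H|$ is a bounded integer, and so is constant.

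We now count the $X\in\Irr\cD$ for which $P^*XP$ is not simple. We have
\[
	\langle P^*XP,P^*XP\rangle=\langle PP^*X,XPP^*\rangle=|\{(a,b)\in H^2:aX\cong Xb\}|,
\]
so for such $X$ there is a solution $(a,b)\neq(\one,\one)$. If $a=\one$ then $b\subset X^*X$, so $b\in T$ and $b=\one$. Hence $a\neq\one$. Write $X=gX_i$, where $g\in\Gamma$ and $X_i$ is one of at most $K$ fixed orbit representatives. Then
\[
	g^{-1}ag\subset X_ibX_i^*.
\]
For given $i$, $a$ and $b$ this leaves at most $D^2$ possibilities for $g^{-1}ag$, and hence at most $D^2|\Gamma|/\kappa$ possibilities for $g$. So $P^*XP$ is simple for all but $Kh^2D^2|\Gamma|/\kappa=o(|\cC|)$ of the $X$. Lemma~\ref{lem:rank}(2) now gives
\[
	0\leq\rk\cC-h^{-2}\rk\cD=o(|\cC|),
\]
and the difference is zero if $h=1$. Divide by $|\cC|=|\cD|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:stage1} to $\cC=(\cC_n)$, and then apply Lemma~\ref{lem:stage2} to $\cC^0$. With $k=mh^2$ we obtain
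\[
	0\leq\Pr(\cC)-\Pr(\cD)/k=o(1),
\]
where $\Pr(\cD)$ and $k$ are constant. Hence $x=\Pr(\cD)/k$, and $\Pr(\cC_n)\geq x$ for infinitely many $n$. The same applies to every subsequence, so $\Pr(\cC_n)>x$ for all large $n$.

If $k<2$ then $\cC^0=\cC$ and $h=1$, so $\Pr(\cC_n)=x$ for almost all $n$, which was excluded. Thus $2\leq k\leq1/x<1/\eps$. Since $h$ is an integer and $m$ lies in a finite set depending only on $\eps$, so does $k$. By (E), $k$ is a cyclotomic integer. If $|\cC|$ is an integer then (E) shows that $|\cD|=|\cC^0|$ is an integer, and then $m$ is a rational algebraic integer.
\end{proof}

\section{Joseph's conjectures and the order type}\label{sec:joseph}

As in~\cite{browning}, we pass from Theorem~\ref{thm:main} to J3 by means of the following observation of Castelaz~\cite{castelaz}.

\begin{lemma}\label{lem:unit}
We have $1/k\in\cP$ for every positive integer $k$.
\end{lemma}
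\begin{proof}
The set $\cP$ is closed under multiplication, so by induction we may assume that $k$ is prime and that the lemma holds below $k$. For odd $r$ the dihedral group of order $2r$ has commuting probability $(r+3)/4r$. Take $r=3$ if $k=2$, take $r=k$ if $k\equiv1\pmod 4$, and take $r=3k$ otherwise. In each case the result is $j/k$ for a positive integer $j<k$. Multiply by $1/j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:joseph}]
Theorem~\ref{thm:main} shows at once that $\cF$ satisfies J2 and that its limit points are cyclotomic. A nonzero limit point of $\cF\cap\Q$ has the form $\Pr(\cD)/k$ with $|\cD|$ and $k$ integers, so it is rational. It equals $\Pr(\cD\boxtimes\Rep G)$, where $G$ is a group with $\Pr(G)=1/k$. This proves J1 and J3 for $\cF\cap\Q$.

For the order type we follow~\cite[Section~5]{eberhard} and~\cite{browning}. Let $X$ be the closure of $\cF$, and let $X^{(j)}$ be its $j$th derived set. For every $\eps>0$, Theorem~\ref{thm:main} gives
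\[
	X^{(1)}\cap(\eps,1]\subset\bigcup_{k\in\cK_\eps}k^{-1}X.
\]
The union is finite, so we may take derived sets $j$ more times to get
\[
	X^{(j+1)}\cap(\eps,1]\subset\bigcup_{k\in\cK_\eps}k^{-1}X^{(j)}.
\]
Every $k$ is at least $2$, so $X^{(j)}\subset[0,2^{-j}]$ by induction. A subset of $[\eps,1]$ with order type $\omega^j$ has a point of $[\eps,1]$ in the $j$th derived set of its closure. Hence $\cF\cap[\eps,1]$ has order type less than $\omega^j$ once $2^{-j}<\eps$. So $(\cF,>)$ has order type at most $\omega^\omega$. The subset $\cP$ already has order type at least $\omega^\omega$, by~\cite{eberhard}.
\end{proof}

\section{Categories with small simple objects}\label{sec:bounded}

The \emph{adjoint subcategory} $\cD_{\mathrm{ad}}$ of $\cD$ is the fusion subcategory generated by the objects $XX^*$ with $X$ simple. It is the trivial component of a grading of $\cD$ by a finite group~\cite{gn}. To prove Theorem~\ref{thm:bounded} we must bound $|\cD_{\mathrm{ad}}|$ under the hypotheses of Lemma~\ref{lem:orbits}. This cannot be done from the fusion rules alone. The ring
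\[
	\Z[t,X]/(t^n-1,\ X^2-1-tX-t^{-1}X)
\]
is a fusion ring whose basis elements $t^i$ and $t^iX$ have dimensions $1$ and $1+\sqrt2$, but its adjoint subring contains $t^2$.

The extra ingredient is that approximate gradings are close to exact ones. This is a stability statement of the kind proved for groups by Kazhdan~\cite{kazhdan}. We write $\|\cdot\|$ for the distance to $0$ in $\R/\Z$.

\begin{lemma}\label{lem:stable}
Let $\cE$ be a fusion category and let $\delta<1/4$. Suppose $\ell:\Irr\cE\to\R/\Z$ satisfies
\[
	\|\ell(X)+\ell(Y)-\ell(U)\|\leq\delta\qquad\text{whenever }U\subset XY.
\]
Then there is a function $\ell_0$ with $\|\ell-\ell_0\|\leq\delta$ everywhere and $\ell_0(U)=\ell_0(X)+\ell_0(Y)$ whenever $U\subset XY$.
\end{lemma}
\begin{proof}
Let $c(X,Y;U)\in[-\delta,\delta]$ be the lift of $\ell(X)+\ell(Y)-\ell(U)$. Let $c_{X,Y}$ be the endomorphism of $X\otimes Y$ that acts by this scalar on the $U$-isotypic component, and extend $c$ to a natural endomorphism of the tensor product functor. For simple $X$, $Y$, $W$, consider
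\[
	c_{X,Y}\otimes1+c_{X\otimes Y,W}\qquad\text{and}\qquad1\otimes c_{Y,W}+c_{X,Y\otimes W}.
\]
Each of these is diagonalisable on the $V$-isotypic component of $X\otimes Y\otimes W$. Its eigenvalues there lie in $[-2\delta,2\delta]$ and lift $\ell(X)+\ell(Y)+\ell(W)-\ell(V)$. There is only one such lift, so the two endomorphisms are equal. That is, $c$ is a Davydov--Yetter $2$-cocycle for the identity functor of $\cE$.

The Davydov--Yetter cohomology of a fusion category over $\C$ vanishes in positive degrees~\cite[Theorem~2.27]{eno}. So there are scalars $b(X)$ with
\[
	c(X,Y;U)=b(X)+b(Y)-b(U)\qquad\text{whenever }U\subset XY,
\]
and on taking real parts we may assume they are real. Choose $X$ with $|b(X)|$ maximal, and choose $U\subset XX$. Then $2|b(X)|\leq|b(U)|+\delta$, so $|b(X)|\leq\delta$. Take $\ell_0=\ell-b$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Under all the hypotheses of Lemma~\ref{lem:orbits}, $|\cD_{\mathrm{ad}}|$ is bounded by a function of $K$ and $D$.
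\end{lemma}
\begin{proof}
We may assume that $K$ is an integer. Put $\cE=\cD_{\mathrm{ad}}$ and $G=\Gamma\cap\Irr\cE$. Let $T$ be as in Lemma~\ref{lem:orbits}(4), and let $T^j$ be the set of simple constituents of products of $j$ members of $T$. These sets increase to $\Irr\cE$. They are closed under duals and under conjugation by $\Gamma$, and their sizes are bounded for bounded $j$.

We first find a subgroup $\Lambda$ of bounded index in $G$ that commutes with every simple object of $\cE$. If $X$ and $gX$ lie in $\Irr\cE$, with $g\in\Gamma$, then $g\subset gXX^*$ lies in $G$. So $G$ has at most $K$ orbits on $\Irr\cE$. The sets $GT^j$ increase strictly until they reach $\Irr\cE$, and hence $\Irr\cE=GT^K$. Let $G_1$ be the group generated by $G\cap T^{2K+1}$. If $Y\in T^K$ and $t\in T$, then any simple constituent of $Yt$ has the form $gY'$ with $g\in G$ and $Y'\in T^K$, and $g\subset YtY'^*$ lies in $G_1$. By induction on $j$ we get $T^j\subset G_1T^K$, so $\Irr\cE=G_1T^K$. We can therefore take $\Lambda$ to be the kernel of the conjugation action of $G$ on $T^{2K+1}$. This group is abelian, and $|\cE|\leq KD^2|G|$, so it is enough to bound $|\Lambda|$.

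Let $Y_1,\dots,Y_r$ represent the orbits of $\Lambda$ on $\Irr\cE$, so that $r$ is bounded. Let $C$ be the set of $\lambda\in\Lambda$ such that, for some $i$, $j$ and $l$,
\[
	\lambda Y_l\subset Y_iY_j,\qquad\text{or}\qquad\lambda Y_l\in T,\qquad\text{or}\qquad\lambda Y_l\cong Y_l.
\]
Such a $\lambda$ is a constituent of $Y_iY_jY_l^*$, of $tY_l^*$ with $t\in T$, or of $Y_lY_l^*$. So $|C|$ is bounded. We claim that a homomorphism $\theta:\Lambda\to\R/\Z$ with $\|\theta\|\leq1/10$ on $C$ must be zero. Granting this, the pigeonhole principle shows that $\Lambda$ has at most $10^{|C|}$ characters, and we are done.

To prove the claim, recall that a nonzero subgroup of $\R/\Z$ has an element of norm at least $1/3$. The stabiliser of each $Y_l$ in $\Lambda$ is contained in $C$, so $\theta$ vanishes on it. We may thus define $\ell(\lambda Y_l)=\theta(\lambda)$. Since $\Lambda$ commutes with the $Y_i$, the definition of $C$ shows that $\ell$ satisfies the hypothesis of Lemma~\ref{lem:stable} with $\delta=1/10$, and that $\|\ell\|\leq1/10$ on $T$. Let $\ell_0$ be given by that lemma. Then $\|\ell_0\|\leq1/5$ on $T$.

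Let $X\in\Irr\cD$, and let $a$ and $b$ be simple constituents of $XX^*$. Then $X\subset aX\subset abX$, so some simple constituent of $ab$ occurs in $XX^*$. The values of $\ell_0$ on the constituents of $XX^*$ therefore form a finite set closed under addition, that is, a subgroup. This subgroup must be zero. So $\ell_0$ vanishes on $T$, and hence on all of $\Irr\cE$. It follows that $\|\theta\|\leq1/10$ on the whole of $\Lambda$, and so $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We have $\Pr(\cC)\geq D^{-2}$, so Theorem~\ref{thm:neumann} gives an algebra $A$ and a $D$-bounded $K$ with $\FPdim A\leq K$ and $|\cC|\leq K|\Gamma_A|$. By Lemma~\ref{lem:rank}(1) the simple objects of $\cD=\cC(A,A)$ have dimension at most $KD$. Lemma~\ref{lem:adjoint} bounds $|\cD_{\mathrm{ad}}|$, and $\cD_{\mathrm{ad}}$ is the trivial component of a grading of $\cD$.

Conversely, the nonzero components of a graded fusion category all have the same dimension~\cite[Proposition~8.20]{eno}. So each simple object of $\cC(A,A)$ has dimension at most $M^{1/2}$, and Lemma~\ref{lem:rank}(1) gives the bound $M^{3/2}$ in $\cC$.
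\end{proof}

\end{document}
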